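\documentclass[aps,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Surface damping and frequency shift of two-fluid modes
in a trapped Bose-condensed gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The damping of two-fluid modes in a trapped Bose-condensed gas is usually
obtained from the volume integral of Nikuni and Griffin, which is of first order
in the transport coefficients. We show that below the transition this formula
misses the leading term. An undamped mode can have a temperature jump at the edge
of the superfluid core, and heat conduction replaces the jump by a boundary
layer. We express the resulting damping and frequency shift as a surface
integral, for a harmonic trap of any anisotropy. Both are proportional to the
square root of the thermal conductivity if the specific heat is finite at the
transition, and to its cube root if the thermal cloud is an ideal Bose gas. We
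prove that solutions of the dissipative two-fluid equations follow this law,
uniformly in time, in the hydrodynamic limit. For a spherical trap we prove that
infinitely many modes have a nonzero jump. Explicit results are given for the
breathing and $m=0$ monopole-quadrupole modes of a weakly interacting condensate.
\end{abstract}
\maketitle

\section{Introduction}

When collisions are frequent, a trapped Bose-condensed gas obeys the
Landau-Khalatnikov two-fluid equations \cite{LK}. From these, Nikuni and Griffin
(NG) \cite{NG} obtained the damping of a collective mode as a volume integral of
the entropy production, evaluated with the undamped mode. They regularized the
dilute tail of the cloud with frequency-dependent transport coefficients, in
place of the spatial cutoff of Kavoulakis, Pethick and Smith \cite{KPS}. This
has remained the standard treatment \cite{book,Taylor}, and the same
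regularization is used for Fermi gases \cite{SC}. Other work has dealt with the
undamped modes \cite{SH,TG,Taylor}, and with traps so narrow that dissipation
makes the flow one-dimensional \cite{BPS}. In their numerical solution of the
undamped equations, Shenoy and Ho \cite{SH} noticed sharp structure in the
eigenfunctions at the edge of the condensate.

In this paper we show that this edge controls the damping in the hydrodynamic
limit. If the transport coefficients are of order $\epsilon$, the NG rate is
essentially of order $\epsilon$. The edge contributes a rate of order
$\epsilon^{1/2}$ or $\epsilon^{1/3}$, together with a negative frequency shift of
the same order. The mechanism is related to the loss of sound at a conducting
wall, found by Kirchhoff and Konstantinov \cite{Kirchhoff}. Damping of sound by a
viscous wall layer was proved by Desjardins et al.~\cite{DGLM}. A trapped gas has
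no wall, but the superfluid core acts thermally like one. To our knowledge this
contribution has not been derived for the modes of a three-dimensional trap.

Section \ref{sec:eq} collects the equations and our assumptions. In Section
\ref{sec:modes} we discuss the undamped modes and their temperature jump. Section
\ref{sec:main} gives the general expression for the damping and frequency shift.
As an illustration, Section \ref{sec:ex} treats the condensate modes of a weakly
interacting gas.

Appendix A contains the proof of the general expression. Appendix B contains the
proofs that are specific to a spherical trap.

\section{Dissipative two-fluid equations in a trap}
\label{sec:eq}

We take $U({\bf r})=\frac12m\sum_i\omega_i^2r_i^2$, set $k_{\rm B}=1$, and use
the local density approximation. The gas is superfluid in the core $U<U_c$ and
normal outside. The two regions meet on an ellipsoid $\Sigma$ with outward normal
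$\hat{\bf n}$. All equilibrium quantities are functions of
\begin{equation}
x=U({\bf r})-U_c .
\end{equation}
The density is $n=n_n+n_s$, the entropy density is $s$, and $\sigma=s/n$. In a
dilute gas, $n_s$ and $n_n$ are the condensate and noncondensate densities. With
$\Psi=(\delta\mu,\delta T)$, the fluctuations satisfy
$(\delta n,\delta s)=\chi\Psi$, where $\chi$ is the positive Hessian matrix of
the pressure $P(\mu,T)$. We shall need the relations
\begin{equation}
\frac{d}{dx}(n,s)=-(\chi_{11},\chi_{12}),\qquad
nc_p=T(\chi_{22}-2\sigma\chi_{12}+\sigma^2\chi_{11}),
\label{thermo}
\end{equation}
and the abbreviation ${\cal K}=s^2n_s/(nn_n)$.

Without dissipation, the linearized equations are
\begin{subequations}
\label{ideal}
\begin{align}
&\partial_t\delta n+\bm\nabla\cdot{\bf j}=0,&&
\partial_t\delta s+\bm\nabla\cdot(s{\bf v}_n)=0,\\
&m\partial_t{\bf v}_n+\bm\nabla\delta\mu+\frac{s}{n_n}\bm\nabla\delta T=0,&&
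m\partial_t{\bf v}_s+\bm\nabla\delta\mu=0,
\end{align}
\end{subequations}
where ${\bf j}=n_n{\bf v}_n+n_s{\bf v}_s$, and ${\bf v}_s$ exists only in the
core. We write them as $\partial_tX+{\cal A}X=0$ for
$X=(\Psi,{\bf v}_n,{\bf v}_s)$. The energy defines the norm
\begin{equation}
\|X\|^2=\int d{\bf r}\,
\bigl(\Psi^\dagger\chi\Psi+mn_n|{\bf v}_n|^2+mn_s|{\bf v}_s|^2\bigr)
\end{equation}
and a scalar product $(Y,X)$, antilinear in $Y$.

Dissipation is driven by the gradients
\begin{equation}
SX=\Bigl(\sqrt{\kappa/T}\,\bm\nabla\delta T,\ \ \sqrt{2\eta}\,D^\circ,\ \
\zeta^{1/2}\bigl(\bm\nabla\cdot{\bf v}_n,\,
\bm\nabla\cdot\{mn_s({\bf v}_s-{\bf v}_n)\}\bigr)\Bigr).
\end{equation}
Here $D^\circ$ is the traceless rate of strain of ${\bf v}_n$, and $\zeta$ is the
nonnegative $2\times2$ matrix of second viscosities. The dissipative fluxes
$F=(F_\kappa,F_\eta,F_\mu)$ relax with the times
$\tau={\rm diag}(\tau_\kappa,\tau_\eta,\tau_\mu)$, so that
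\begin{equation}
\partial_tX+{\cal A}X+S^\dagger F=0,\qquad \tau\partial_tF+F=SX .
\label{full}
\end{equation}
For example, the heat current is $-\sqrt{\kappa T}F_\kappa$. Eliminating $F$
gives the Landau-Khalatnikov equations with the coefficients
$\kappa/(1-i\omega\tau_\kappa)$, $\eta/(1-i\omega\tau_\eta)$ and
$\zeta/(1-i\omega\tau_\mu)$ of Ref.~\cite{NG}.

We make four assumptions.
\begin{enumerate}
\item[(i)] The functions $n$ and $s$ are continuous at $\Sigma$. On bounded
regions, $n$, $s$ and $n_n$ lie between positive constants and $\chi^{-1}$ is
bounded. In the core, $n_s$ lies between two positive multiples of $|x|^\nu$,
with $0<\nu\le1$.
\item[(ii)] The matrix $\chi$ is locally bounded, except that $\chi=O(x^{-a})$ as
$x\to0^+$. In this limit $x^anc_p\to C_0>0$. Here $0\le a\le\frac12$.
\item[(iii)] As $x\to\infty$, $n$, $s$ and the eigenvalues of $\chi$ behave as
$e^{-x/T+o(x)}$, as in a classical gas.
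\item[(iv)] Each of $\kappa,\eta,\zeta,\tau$ is $\epsilon$ times a fixed
nonnegative function of $x$. The first three are bounded and $\tau$ is locally
bounded. Near $\Sigma$, $\kappa/\epsilon$ has a positive lower bound, and
$\kappa\to\kappa_+$ as $x\to0^+$.
\end{enumerate}
The Lee-Yang equation of state \cite{LY} used in Ref.~\cite{SH} has $a=0$ and
$\nu=1$. An ideal thermal cloud has $a=\frac12$. The hydrodynamic limit is
$\epsilon\to0$. It is realized by multiplying all trap frequencies by $\epsilon$
at fixed temperature and central density, and rescaling lengths and times. Then
$\epsilon\propto N^{-1/3}$, where $N$ is the number of atoms.

Since the coefficients are not smooth at $\Sigma$, we read the equations in weak
form. Let ${\cal D}$ be the set of compactly supported fields $Y$ such that
$\|Y\|$ and $\|{\cal A}Y\|$ are finite and $\delta\mu$, $\delta T$, ${\bf v}_n$
belong to $H^1(\mathbb R^3)$. Here $H^1$ means square integrable together with
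the first derivatives. On ${\cal D}$ the operator ${\cal A}$ is antisymmetric. We
write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the unweighted $L^2$
product and norm. A solution of Eq.~(\ref{full}) with $F(0)=0$ is a pair $(X,F)$
that satisfies
\begin{subequations}
\label{weak}
\begin{align}
&\frac{d}{dt}(Y,X)=({\cal A}Y,X)-\langle SY,F\rangle,\qquad
\frac{d}{dt}\langle\Phi,\tau F\rangle=(S^\dagger\Phi,X)-\langle\Phi,F\rangle,\\
&\|X(t)\|^2+\|\tau^{1/2}F(t)\|_2^2+2\int_0^t\|F\|_2^2\,dt'\le\|X(0)\|^2,
\end{align}
\end{subequations}
for all $Y\in{\cal D}$ and all compactly supported $\Phi\in L^2$ with
$\|S^\dagger\Phi\|<\infty$. Galerkin approximations in ${\cal D}$ obey the last
relation with equality, and their weak limits are solutions. Our result holds for
every solution.

\section{Undamped modes and their temperature jump}
\label{sec:modes}

An undamped mode of frequency $\omega>0$ is a field
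$X_\alpha=(\Psi_\alpha,{\bf u}_{n\alpha},{\bf u}_{s\alpha})$ of finite norm with
\begin{equation}
\bigl(({\cal A}-i\omega)Y,X_\alpha\bigr)=0\quad\mbox{for all }Y\in{\cal D}.
\label{mode}
\end{equation}
We call it {\it regular} if three conditions hold:
\begin{itemize}
\item $\Psi_\alpha$ is locally $H^1$ up to $\Sigma$, on each side separately;
\item ${\bf u}_{n\alpha}$ is locally $H^1$ in all space;
\item in the tail, these fields and their gradients grow at most as $e^{o(x)}$.
\end{itemize}
Let $[f]$ denote the inner minus the outer value of $f$ on $\Sigma$. For regular
fields, integration by parts shows that Eq.~(\ref{mode}) is equivalent to
Eqs.~(\ref{ideal}) on each side, together with
\begin{equation}
[{\bf j}\cdot\hat{\bf n}]=0,\qquad [\delta P]=n[\delta\mu]+s[\delta T]=0 .
\label{match}
\end{equation}
It also shows that the kinetic and potential energies are equal,
\begin{equation}
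\|X_\alpha\|^2=2\int d{\bf r}\,m
\bigl(n_n|{\bf u}_{n\alpha}|^2+n_s|{\bf u}_{s\alpha}|^2\bigr).
\end{equation}

The conditions (\ref{match}) do not require the temperature to be continuous. To
see what determines its jump, put $w=\delta P/n$ and define displacements by
${\bf j}=-i\omega n\bm\xi$ and $s{\bf u}_n=-i\omega(s\bm\xi+{\bf q})$. The field
${\bf q}$ describes the entropy carried by counterflow and vanishes outside the
core. Equations (\ref{ideal}) become
\begin{subequations}
\label{disp}
\begin{align}
&m\omega^2\bm\xi=\bm\nabla w-\delta T\,\bm\nabla\sigma,&&
m\omega^2{\bf q}={\cal K}\bm\nabla\delta T,\label{dispa}\\
&\delta n=-\bm\nabla\cdot(n\bm\xi),&&
n(\delta\sigma+\bm\xi\cdot\bm\nabla\sigma)=-\bm\nabla\cdot{\bf q}.\label{dispb}
\end{align}
\end{subequations}
Regarding $T$ as a function of $P$ and $\sigma$, we obtain
\begin{equation}
[\delta T]=\left[\left(\frac{\partial T}{\partial P}\right)_\sigma\right]
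(\delta P-n\bm\xi\cdot\bm\nabla U)
-\left(\frac{T}{nc_p}\bm\nabla\cdot{\bf q}\right)_{x=0^-}.
\label{jump}
\end{equation}
The normal gas moves adiabatically, while the superfluid next to it does not. The
jump vanishes for modes with uniform $\delta T$, such as the center-of-mass
oscillation. The following statement, proved in Appendix B, shows that it cannot
vanish in general.

\medskip
\noindent{\bf Proposition.} {\it Let the trap be spherical and let $a=0$,
$\nu=1$. Suppose that $\chi$ and $n_s$ are smooth up to $\Sigma$ on each side.
Suppose also that in the tail the thermodynamic functions and their derivatives
are those of a classical monatomic gas, up to relative corrections exponentially
small in $x$. Then the modes of given frequency and angular momentum form a
finite-dimensional space and are all regular. Infinitely many radial modes have
$[\delta T]\ne0$.}
\medskip

These hypotheses hold for the weakly interacting Lee-Yang gas.

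\section{General expression for the damping and frequency shift}
\label{sec:main}

In our notation, the NG formula \cite{NG} reads
\begin{equation}
\Gamma^{\rm NG}_\alpha=\frac1{\|X_\alpha\|^2}\int d{\bf r}
\sum_{i=\kappa,\eta,\mu}\frac{|(SX_\alpha)_i|^2}{1+\omega^2\tau_i^2}.
\label{NGformula}
\end{equation}
If $[\delta T_\alpha]\neq0$, the integrand contains the square of a delta
function. If one leaves out $\Sigma$, and $\tau\propto1/n$ in the tail, the
result is at most $\epsilon^{1-o(1)}$. Neither reading gives the correct rate.

The physical picture is as follows. The superfluid transports heat by counterflow
and so maintains its temperature up to $\Sigma$. The jump is therefore smoothed
out on the normal side, by conduction at constant pressure. At a small distance
$d$ outside $\Sigma$ we have $nc_p\simeq Cd^{-a}$, with
$C=C_0|\bm\nabla U|^{-a}$. The additional temperature is
$[\delta T_\alpha]\Theta$, where
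\begin{equation}
\kappa_+\partial_d^2\Theta=-i\omega Cd^{-a}\Theta,\qquad
\Theta(0)=1,\quad\Theta(\infty)=0 .
\label{layer}
\end{equation}
In terms of the modified Bessel function $K_p$ and the gamma function,
\begin{equation}
\Theta=\frac{2}{\Gamma(p)}\Bigl(\frac y2\Bigr)^pK_p(y),\qquad
y=2p\Bigl(\frac{-i\omega C}{\kappa_+}\Bigr)^{1/2}d^{1/(2p)},\qquad
p=\frac1{2-a}.
\label{bessel}
\end{equation}
The expansion
$\Theta=1-\{\Gamma(1-p)/\Gamma(1+p)\}(y/2)^{2p}+O(y^2)$ gives the heat current
through $\Sigma$ per unit temperature jump,
\begin{equation}
{\cal Y}=-\kappa_+\partial_d\Theta(0)
=p^{2p}\,\frac{\Gamma(1-p)}{\Gamma(1+p)}\,
\kappa_+^{1-p}(\omega C)^p\,e^{-i\pi p/2}.
\label{adm}
\end{equation}
This current acts back on the mode and changes its frequency by
\begin{equation}
\Delta\omega_\alpha=-\,i\;
\frac{\displaystyle\oint_\Sigma dS\,\frac{\cal Y}{T}\,
\bigl|[\delta T_\alpha]\bigr|^2}
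{\displaystyle2\int d{\bf r}\,m
\bigl(n_n|{\bf u}_{n\alpha}|^2+n_s|{\bf u}_{s\alpha}|^2\bigr)} .
\label{main}
\end{equation}
Equation (\ref{main}) is our main result. Its precise meaning is given by the
following theorem, which is proved in Appendix A.

\medskip
\noindent{\bf Theorem.} {\it Assume (i)--(iv). Suppose that the undamped modes of
frequency $\omega>0$, in a given symmetry class of the trap, form a
finite-dimensional space and are regular. Choose an orthogonal basis $X_\alpha$
of this space that diagonalizes the Hermitian form
$\oint dS\,|{\cal Y}|\,[\delta T_\beta]^*[\delta T_\alpha]$. Let $(X,F)$ solve
Eq.~(\ref{full}) with $X(0)=X_\alpha$ and $F(0)=0$. Then, for every $t_0>0$,
\begin{equation}
\lim_{\epsilon\to0}\ \sup_{0\le t\le t_0\epsilon^{p-1}}
\bigl\|X(t)-e^{-i(\omega+\Delta\omega_\alpha)t}X_\alpha\bigr\|=0 .
\label{limit}
\end{equation}
If $[\delta T_\alpha]$ does not vanish identically, the supremum may be taken
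over all $t\ge0$.}
\medskip

Like Eq.~(\ref{NGformula}), the result needs only the undamped mode. The
frequency $\omega$ need not be isolated in the undamped spectrum. This is useful
because the stratified thermal cloud also supports buoyancy waves, whose
frequencies may lie arbitrarily close to $\omega$.

For any mode with a jump, the damping rate
$\Gamma_\alpha=-{\rm Im}\,\Delta\omega_\alpha$ is proportional to
$\epsilon^{1-p}$, with $\frac12\le p\le\frac23$. Hence its ratio to the volume
term diverges as $\epsilon\to0$. The viscosities, the relaxation times and the
treatment of the tail do not enter at leading order. The frequency is lowered by
\begin{equation}
{\rm Re}\,\Delta\omega_\alpha=-\Gamma_\alpha\tan\frac{\pi}{2(2-a)},
\label{ratio}
\end{equation}
whatever the mode and the anisotropy. The two cases of most interest are
\begin{subequations}
\label{cases}
\begin{align}
a=0:&\quad{\cal Y}=(1-i)\sqrt{\omega\kappa_+C_0/2},&&
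{\rm Re}\,\Delta\omega_\alpha=-\Gamma_\alpha,\\
a=\tfrac12:&\quad{\cal Y}\simeq1.728\,e^{-i\pi/3}
\bigl(\kappa_+\omega^2C_0^2/|\bm\nabla U|\bigr)^{1/3},&&
{\rm Re}\,\Delta\omega_\alpha=-\sqrt3\,\Gamma_\alpha .
\end{align}
\end{subequations}

\section{Condensate modes of a weakly interacting gas}
\label{sec:ex}

Let $g$ be the coupling constant, $\Lambda$ the thermal wavelength and $g_k(z)$
the Bose functions. A saturated ideal gas has pressure
$P_0(T)=g_{5/2}(1)T/\Lambda^3$ and entropy per atom
$\sigma_0=5g_{5/2}(1)/2g_{3/2}(1)\simeq1.284$. In the core we use the model
equation of state
\begin{equation}
P=P_0(T+\bar\mu/\sigma_0)+\frac{\bar\mu^2}{2g},\qquad n_s=\frac{\bar\mu}{g},
\label{eos}
\end{equation}
where $\bar\mu$ is the chemical potential measured from its equilibrium value on
$\Sigma$. This model reproduces $n_n$, $n_s$, $s$ and the quadratic form $\chi$
of the Lee-Yang gas to leading order in $gn_n/T$ and $gn_s/T$. Its advantage is
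that $s=\sigma_0n_n$ holds exactly.

Outside the core we take either an ideal gas or a Hartree-Fock gas. Both join
continuously to Eq.~(\ref{eos}). As $x\to0^+$, the first has
$\chi_{11}\simeq(\pi/Tx)^{1/2}\Lambda^{-3}$, and the second has
$\chi\to{\rm diag}(1/2g,P_0'')$. Therefore
\begin{equation}
a=\tfrac12,\ \ C_0=\frac{\sigma_0^2\sqrt{\pi T}}{\Lambda^3}\ \ \mbox{(ideal)};
\qquad
a=0,\ \ C_0=\frac{\sigma_0^2T}{2g}+\frac32s\ \ \mbox{(Hartree-Fock)}.
\end{equation}

Let $\phi$ be a polynomial solution of Stringari's equation \cite{Stringari},
$m\omega^2\phi=-g\bm\nabla\cdot(n_s\bm\nabla\phi)$. In the core set
\begin{equation}
\delta\mu=\phi,\qquad\delta T=-\phi/\sigma_0,\qquad{\bf u}_n=0,\qquad
{\bf u}_s=\bm\nabla\phi/(i\omega m),
\label{cmode}
\end{equation}
and let all fields vanish outside. Then $\delta n=\phi/g$ and $\delta s=0$, and
Eqs.~(\ref{ideal}) hold. Both ${\bf j}$ and $\delta P=n_s\phi$ vanish on
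$\Sigma$, so Eq.~(\ref{match}) holds too. Thus Eq.~(\ref{cmode}) is an exact
regular mode of the model. The thermal cloud can stay at rest only because its
temperature oscillates, and $[\delta T]=-\phi/\sigma_0$. If the mode is
nondegenerate in its symmetry class, Eq.~(\ref{main}) gives
\begin{equation}
\Delta\omega=-\frac{ig}{2\sigma_0^2T}\,
\frac{\oint_\Sigma dS\,{\cal Y}|\phi|^2}{\int_{\rm core}d{\bf r}\,|\phi|^2}.
\label{cshift}
\end{equation}

\subsection{Breathing mode}

For a spherical trap of frequency $\omega_0$ and core radius $R$, we have
$\phi\propto5r^2-3R^2$ and $\omega^2=5\omega_0^2$. The ratio of integrals in
Eq.~(\ref{cshift}) is $7{\cal Y}/R$. For an ideal thermal cloud and $U_c\le T$,
Appendix B shows that this mode is nondegenerate. All hypotheses of the theorem
then hold, and
\begin{equation}
\Gamma\simeq3.02\,\frac{g}{\sigma_0^2TR}
\left(\frac{5\kappa_+C_0^2}{mR}\right)^{1/3},\qquad
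{\rm Re}\,\Delta\omega=-\sqrt3\,\Gamma .
\end{equation}

\subsection{Monopole-quadrupole mode}

In an axisymmetric trap with $\lambda=\omega_z/\omega_\perp$ and core radii
$R_\perp$, $R_z$, the two $m=0$ modes have \cite{Stringari}
\begin{align}
&\omega^2/\omega_\perp^2=2+\tfrac32\lambda^2
\pm\tfrac12\sqrt{16-16\lambda^2+9\lambda^4},\nonumber\\
&\phi=A\Bigl(\frac{r_\perp^2}{R_\perp^2}-\frac25\Bigr)+\frac{z^2}{R_z^2}-\frac15,
\qquad A=\frac{\omega^2-3\omega_z^2}{2\omega_\perp^2}.
\end{align}
The mean of $\phi^2$ over the core is $4(3A^2-2A+2)/175$. On $\Sigma$ put
$u=z/R_z$ and $b=1-u^2+\lambda^2u^2$. Then $dS=2\pi R_\perp R_z\sqrt b\,du$ and
$|\bm\nabla U|=m\omega_\perp^2R_\perp\sqrt b$. If ${\cal Y}_\perp$ is the value
of Eq.~(\ref{cases}) on the equator, Eq.~(\ref{cshift}) becomes
\begin{equation}
\Delta\omega=-\frac{ig{\cal Y}_\perp}{\sigma_0^2TR_\perp}\,
\frac{525}{16(3A^2-2A+2)}\int_{-1}^1du\;b^{1-p}
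\Bigl\{A\Bigl(\frac35-u^2\Bigr)+u^2-\frac15\Bigr\}^2 .
\label{m0}
\end{equation}
In Ref.~\cite{NG} the lower of these modes was treated with $\delta T$ neglected,
which leaves a very small damping proportional to $\tau_\mu$. Equation (\ref{m0})
is larger by a factor of order $\epsilon^{-1/2}$ for a Hartree-Fock cloud, and
$\epsilon^{-2/3}$ for an ideal cloud.

\section{Discussion and conclusions}

We have shown that a two-fluid mode with a temperature jump loses its energy
mainly in a thin layer of normal gas around the superfluid core. In terms of atom
number, $\Gamma/\omega$ falls as $N^{-1/6}$ for $a=0$ and as $N^{-1/9}$ for
$a=\frac12$. The volume formula gives essentially $N^{-1/3}$. Deep in the
hydrodynamic regime, the damping of such a mode therefore measures the thermal
conductivity of the normal gas at the transition. The relation (\ref{ratio})
gives a test that does not require this conductivity to be known. Since the
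theorem does not use Bose statistics, it applies to any trapped superfluid that
satisfies (i)--(iv).

The result has the following limits. It is asymptotic, and we have not obtained a
rate of convergence. The layer thickness $(\kappa_+/\omega C)^p$ must be small
compared with the smallest radius of the core, and we do not claim this for the
helium experiments discussed in Ref.~\cite{NG}. In a real dilute gas,
interactions round off the divergence of $c_p$, so the cube-root law can apply
only while the layer is wider than the rounded region. For anisotropic traps, the
finite multiplicity and regularity of the undamped modes are hypotheses, as is
the nondegeneracy used in Eq.~(\ref{m0}). Finally, our assumptions exclude
critical singularities of the transport coefficients. They also exclude the
density discontinuity of the self-consistent Hartree-Fock condensate, which
Ref.~\cite{NG} identifies as an artifact.

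\appendix
\section{Proof of the theorem}

We construct an approximate solution and compare it with the exact one. Put
\begin{equation}
\ell=\epsilon^p,\qquad\gamma=\epsilon^{1-p}=\ell^{1-a}=\epsilon/\ell,\qquad
\Omega=\omega+\Delta\omega_\alpha .
\end{equation}
Then $\epsilon^{1/2}\le\gamma\le\epsilon^{1/3}$, and $\Delta\omega_\alpha/\gamma$
does not depend on $\epsilon$. The symbol $\lesssim$ omits constants independent
of $\epsilon$. It is enough to prove Eq.~(\ref{limit}) along a subsequence of any
given sequence $\epsilon\to0$.

Fix a small $x_0$, with $0<x_0<U_c$. An $H^1$ function $f$ has uniformly bounded
$L^2$ norms on the level surfaces in $|x|<x_0$. Hence, for $\varphi\ge0$,
\begin{equation}
\int_{|x|<x_0}d{\bf r}\,\varphi(x)|f|^2\lesssim\|f\|^2_{H^1}
\int_{-x_0}^{x_0}\varphi\,dx .
\label{trace}
\end{equation}
In particular, $H^1$ functions are locally square integrable with weight
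$|x|^{-a}$. This justifies our integrations by parts.

\subsection{Stability estimate}

Let $Y$ and $\Phi$ be test fields as in Eq.~(\ref{weak}). The pair
$(X_{\rm ap},F_{\rm ap})=(Y,\Phi)e^{-i\Omega t}$ solves Eq.~(\ref{full}) up to
source terms $(\rho,\varrho)e^{-i\Omega t}$, where
\begin{equation}
\rho=({\cal A}-i\Omega)Y+S^\dagger\Phi,\qquad
\varrho=(1-i\Omega\tau)\Phi-SY .
\end{equation}
Let $E=\|X-X_{\rm ap}\|^2+\|\tau^{1/2}(F-F_{\rm ap})\|_2^2$. We expand the
squares, using the energy inequality for $(X,F)$ and the weak equations for the
cross terms. This gives
\begin{equation}
E(t)+2\int_0^t\|F-F_{\rm ap}\|_2^2\,dt'\le E(0)+2\int_0^te^{-\Gamma_\alpha t'}
\bigl(\|\rho\|E^{1/2}+\|\varrho\|_2\|F-F_{\rm ap}\|_2\bigr)dt' .
\end{equation}
With $t_*=\min(t,1/\Gamma_\alpha)$, it follows that
\begin{equation}
E(t)\le2E(0)+4t_*^2\|\rho\|^2+t_*\|\varrho\|_2^2 .
\label{stab}
\end{equation}
In both time ranges of the theorem, $t_*\lesssim1/\gamma$. It therefore suffices
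to find $Y\to X_\alpha$ and $\Phi$ such that $\|\tau^{1/2}\Phi\|_2\to0$,
$\|\varrho\|_2^2=o(\gamma)$, and $\limsup\|\rho\|/\gamma$ is arbitrarily small.

\subsection{Construction of the layer}

The profiles below depend on $x$ and on the parameter $G=|\bm\nabla U|^2$, which
lies between positive constants for $|x|<x_0$. A prime means $\partial_x$ at
fixed $G$. The upper bounds on the profiles hold also for their first two
$G$-derivatives. We write $e(x)=\exp\{-c(x/\ell)^{3/4}\}$, where $c>0$ may
decrease from line to line.

{\it Outside the core.} Let $\Theta$ be the solution (\ref{bessel}), so that
$\kappa_+G\Theta''=-i\omega C_0x^{-a}\Theta$ and
$|\Theta|+\ell|\Theta'|\lesssim e(x)$. Define
\begin{equation}
W=-\int_x^{x_0}\sigma'\Theta\,dx',\qquad M=W-\sigma\Theta,
\label{WM}
\end{equation}
so that $M'+\sigma\Theta'=0$. For $x\ge\epsilon^2$, define $V$ and $J$ by
\begin{equation}
(nV,\ sV+J)=-\frac{i\omega}{G}\int_x^{x_0}\chi\,(M,\Theta)\,dx' .
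\label{VJ}
\end{equation}
For $x<\epsilon^2$, including the core, let $V$ and $J$ keep their values $V_0$
and $J_0$ at $x=\epsilon^2$. Since $\chi$ and $\sigma'$ are $O(x^{-a})$,
\begin{equation}
|W|+|V|+|J|\lesssim\gamma e(x),\qquad|V'|\lesssim x^{-a}e(x)\qquad(x>0).
\label{bounds}
\end{equation}
Now subtract $\sigma(x)$ times the first component of Eq.~(\ref{VJ}) from the
second. By Eq.~(\ref{thermo}), the resulting integrand is
$(nc_p/T)\Theta+O(\gamma x'^{-a}e)$. Assumption (ii) and the equation for
$\Theta$ then give
\begin{equation}
J=-\frac{\kappa_+}{T}\Theta'+o(\gamma)e(x)\qquad(x\ge0).
\label{fourier}
\end{equation}
Holding $J$ fixed below $\epsilon^2$ changes it only by
$O(\epsilon^{2-2a})=o(\gamma)$.

{\it Inside the core.} Here the entropy current $J_0$ passes from conduction to
counterflow. Let $h(x)$ equal $1$ for $x\ge-\epsilon$, equal $0$ for
$x\le-2\epsilon$, and be linear in between. For $x<0$ set
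\begin{equation}
V_n=V_0+\frac{(1-h)J_0}{s},\quad
V_s=V_0-\frac{n_n}{n_s}\frac{(1-h)J_0}{s},\quad
\Theta=i\omega mJ_0\int_{-x_0}^x\frac{1-h}{\cal K}\,dx' .
\label{inner}
\end{equation}
Define $W$ and $M$ there by Eq.~(\ref{WM}), and put $V_n=V$ for $x>0$. Then $W$
and $V_n$ are continuous at $x=0$. In the core,
\begin{subequations}
\label{ident}
\begin{align}
&n_nV_n+n_sV_s=nV_0,\qquad sV_n+hJ_0=sV_0+J_0,\\
&M'-i\omega mV_s=M'+\frac{s}{n_n}\Theta'-i\omega mV_n=-i\omega mV_0 .
\end{align}
\end{subequations}
By assumption (i), in the core
$|\Theta|\lesssim\gamma(1+|\ln|x||)$ and $n_s^{1/2}|\Theta|\lesssim\gamma$.
Moreover $\Theta(0^-)=O(\gamma|\ln\epsilon|)$.

{\it The fields.} Let $f_0\in H^1$ be supported in $|x|<x_0$ and equal
$[\delta T_\alpha]$ on $\Sigma$. Put $f=f_0/\{1-\Theta(0^-)\}$ and
\begin{equation}
Y_b=f\bigl((M,\Theta),\ V_n\bm\nabla U,\ V_s\bm\nabla U\bigr),\qquad
{\bf J}=fhJ\,\bm\nabla U,\qquad
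\Phi=\bigl(-\sqrt{T/\kappa}\,{\bf J},0,0\bigr).
\end{equation}
The term $S^\dagger\Phi$ adds $\bm\nabla\cdot{\bf J}$ to the entropy equation.
The temperature jump of $Y_b$ cancels that of $X_\alpha$. So does its jump in
$\delta\mu$, by Eq.~(\ref{match}) and the continuity of $W$.

Let $\psi(x)$ fall smoothly from $1$ to $0$ on the interval $L<x<L+T$, where
$L=4T|\ln\epsilon|$. Then
\begin{equation}
Y_0=\psi X_\alpha+Y_b\in{\cal D}.
\end{equation}
Equation (\ref{trace}) gives $\|Y_b\|^2+\|\Phi\|_2^2\lesssim\gamma$. Hence
$Y_0\to X_\alpha$ and $\|\tau^{1/2}\Phi\|_2\to0$.

\subsection{Residuals}

With $Y=Y_0$, the contributions to $\|\varrho\|_2^2$ are as follows, using
Eq.~(\ref{trace}).
\begin{itemize}
\item The gradients of $\psi X_\alpha$, taken on each side, give
$\epsilon^{1-o(1)}$.
\item For $x>0$, $\Phi$ cancels the leading temperature gradient of $Y_b$, by
Eq.~(\ref{fourier}). The remainder gives
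$o(\gamma^2)\ell/\epsilon+O(\epsilon)=o(\gamma)$.
\item For $x>0$, the velocity gradients of $Y_b$ give at most a constant times
$\epsilon(1+\int_{\epsilon^2}^{x_0}x^{-2a}dx)\lesssim\epsilon|\ln\epsilon|$.
\item For $x<0$, $\Phi$ and the terms containing $h'$ have size
$\gamma\epsilon^{-1/2}$ on a shell of width $2\epsilon$, and give $O(\gamma^2)$.
The term $\Theta'$ gives at most a constant times
$\epsilon\gamma^2\int_\epsilon^{x_0}x^{-2}dx\lesssim\gamma^2$. All other terms
give $O(\epsilon)$.
\item The term $\Omega\tau\Phi$ gives $O(\epsilon^2\gamma)$.
\end{itemize}
Thus $\|\varrho\|_2^2=o(\gamma)$.

Next consider $\rho_0=({\cal A}-i\omega)Y_0+S^\dagger\Phi$. It contains no
surface terms, so we may compute it on each side of $\Sigma$. The mode
contributes only through $\bm\nabla\psi$, with squared norm at most
$\epsilon^{4-o(1)}$ by (iii). For the layer, write
$\bm\nabla=(\bm\nabla U)\partial_x+\tilde{\bm\nabla}$, where $\tilde{\bm\nabla}$
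acts on $f$, $G$ and $\bm\nabla U$.

For $x>\epsilon^2$, Eqs.~(\ref{WM}) and (\ref{VJ}) cancel all terms containing
$\partial_x$, together with $-i\omega f(M,\Theta)$. The rest is
$\lesssim\gamma e(x)(|f_0|+|\bm\nabla f_0|)$. Its norm is $o(\gamma)$ by
dominated convergence.

For $0<x<\epsilon^2$, the $\Psi$ component has the additional term
$-i\omega f(M,\Theta)-fGV_0(1,0)$, where we used Eq.~(\ref{thermo}). Its squared
norm is $\lesssim\epsilon^{2-2a}=o(\gamma^2)$.

For $x<0$, Eq.~(\ref{ident}) shows that the three components of $\rho_0$ are
\begin{subequations}
\begin{align}
&-i\omega f(M,\Theta)+\chi^{-1}\bigl(\bm\nabla\cdot\{fnV_0\bm\nabla U\},\
\bm\nabla\cdot\{f(sV_0+J_0)\bm\nabla U\}\bigr),\\
&-i\omega fV_0\bm\nabla U+m^{-1}\tilde{\bm\nabla}\{f(W+{\cal K}\Theta/s)\},\\
&-i\omega fV_0\bm\nabla U+m^{-1}\tilde{\bm\nabla}(fM).
\end{align}
\end{subequations}
By the Arzel\`a-Ascoli theorem, we may pass to a subsequence along which
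$V_0/\gamma$, $J_0/\gamma$ and $W(0)/\gamma$ converge in $C^1$ as functions of
$G$. The three expressions, divided by $\gamma$, then converge almost everywhere.
After multiplication by the square roots of their weights in the norm, they are
bounded by a constant times $|f_0|(1+|\ln|x||)+|\bm\nabla f_0|$. This function is
square integrable by Eq.~(\ref{trace}). Consequently $\rho_0/\gamma$ converges in
norm to some field $Z$.

\subsection{Solvability condition}

Let $X_\beta$ belong to the basis of the theorem. Since $Y_0\in{\cal D}$,
Eq.~(\ref{mode}) gives
\begin{equation}
(X_\beta,\rho_0)=\int d{\bf r}\,\delta T_\beta^*\,\bm\nabla\cdot{\bf J}
=\oint_\Sigma dS\,[\delta T_\beta]^*\,{\bf J}\cdot\hat{\bf n}
-\int_{x\ne0}d{\bf r}\,{\bf J}\cdot\bm\nabla\delta T_\beta^* .
\end{equation}
The last integral is $O(\gamma\ell^{1/2})$. By Eqs.~(\ref{adm}) and
(\ref{fourier}), on $\Sigma$ we have
${\bf J}\cdot\hat{\bf n}=\{{\cal Y}/T+o(\gamma)\}[\delta T_\alpha]$. The phase of
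${\cal Y}$ is constant, so the choice of basis and Eq.~(\ref{main}) yield
\begin{equation}
(X_\beta,\rho_0)=i\Delta\omega_\alpha(X_\beta,X_\alpha)+o(\gamma).
\end{equation}
We now project $Y_0$ and $\Phi$ onto the symmetry class of $X_\alpha$. The
projection commutes with ${\cal A}$, $S$ and $\tau$ and does not increase norms,
so all estimates persist. The field
$Z_1=Z-i(\Delta\omega_\alpha/\gamma)X_\alpha$ is then orthogonal to every mode of
frequency $\omega$.

The last step is the one used in averaging theorems for semigroups \cite{Kurtz}.
By Eq.~(\ref{mode}), the modes form the orthogonal complement of
$({\cal A}-i\omega){\cal D}$. Hence $Z_1$ lies in the closure of that set. Given
$\vartheta>0$, choose $Y_1\in{\cal D}$, independent of $\epsilon$, with
$\|Z_1+({\cal A}-i\omega)Y_1\|<\vartheta$. Take $Y=Y_0+\gamma Y_1$. This changes
$\varrho$ by $O(\gamma\epsilon^{1/2})$, and
\begin{equation}
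\frac{\rho}{\gamma}=\frac{\rho_0}{\gamma}+({\cal A}-i\omega)Y_1
-i\frac{\Delta\omega_\alpha}{\gamma}Y\ \longrightarrow\
Z_1+({\cal A}-i\omega)Y_1 .
\end{equation}
Equation (\ref{stab}) gives $\limsup\sup_tE\lesssim\vartheta^2$, with a constant
independent of $\vartheta$. Since $Y\to X_\alpha$ and $\vartheta$ is arbitrary,
the theorem follows.

\section{Modes in a spherical trap}

Primes now denote radial derivatives, except on $P_0$.

\subsection{Regularity}

At fixed angular momentum, Eqs.~(\ref{disp}) are ordinary differential equations,
so the space of modes is finite-dimensional. In the open core they form an
elliptic system for $\Psi$, whose solutions are smooth.

Near $\Sigma$, finite energy means that $w$, $\delta T$ and $\bm\xi$ are in
$L^2$. Equations (\ref{dispb}) and the first of Eqs.~(\ref{dispa}) hold across
$\Sigma$ in the sense of distributions. The latter gives $w\in H^1$, and the
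tangential part of $\bm\xi$ is proportional to $w/r$. The continuity equation
then gives $\xi_r\in H^1$. The tangential part of ${\bf q}$ is proportional to
${\cal K}\delta T/r$, so the entropy equation gives $q_r\in H^1$, with $q_r=0$ on
$\Sigma$. Since ${\cal K}$ vanishes linearly, Hardy's inequality shows that
$\delta T'=m\omega^2q_r/{\cal K}$ is square integrable on the inner side. On the
outer side, $\delta\sigma=-\xi_r\sigma'$ expresses $\delta T$ as a combination of
$w$ and $\xi_r$ with smooth coefficients. Thus $\Psi$ is $H^1$ on each side, and
${\bf u}_n=-i\omega(\bm\xi+{\bf q}/s)$ is $H^1$ across $\Sigma$.

Outside the core, $w$ and $y=\xi_rU'$ obey a nonsingular first-order system. In
the classical limit $\delta T=\frac25(w-y)$, and the system is
\begin{equation}
T\frac{d}{dx}\begin{pmatrix}w\\y\end{pmatrix}=
\left\{\frac15\begin{pmatrix}2&-2\\-3&3\end{pmatrix}+O(1/x)\right\}
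\begin{pmatrix}w\\y\end{pmatrix}.
\end{equation}
Perron's theorem \cite{Coppel} states that if the matrix of a linear system has a
limit, every nonzero solution has an exponential growth rate equal to the real
part of an eigenvalue of the limit. Here the eigenvalues are $0$ and $1$. Growth
as $e^{x/T+o(x)}$ has infinite energy. The mode and its gradient therefore grow
at most as $e^{o(x)}$, and the mode is regular.

\subsection{Infinitely many modes have a jump}

For radial pairs $z=(\bm\xi,{\bf q})$, let $\Psi_z$ be given by
Eq.~(\ref{dispb}). Consider the kinetic and potential forms
\begin{equation}
k(z)=m\int d{\bf r}\,\bigl(n|\xi|^2+|q|^2/{\cal K}\bigr),\qquad
v(z)=\int d{\bf r}\,\Psi_z^\dagger\chi\Psi_z .
\end{equation}
The form $v$ is closed on the set where both are finite, and it vanishes only for
$z=0$. A bound on $k+v$ controls the $H^1$ norm of $z$ on bounded regions, and
hence bounds $|q|^2/{\cal K}$ uniformly near $\Sigma$. In the tail, the integrand
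of $v$ is asymptotic to
\begin{equation}
nT\Bigl\{|\bm\nabla\cdot\bm\xi-y/T|^2+\tfrac23|\bm\nabla\cdot\bm\xi|^2\Bigr\}
\ge\frac{2n}{5T}\,U'^2|\xi|^2 .
\end{equation}
Sets on which $k+v$ is bounded are therefore precompact in the $k$ norm. It
follows that the eigenfunctions $z_\alpha$ of $v$ relative to $k$ form a complete
$v$-orthonormal set. They are radial modes, with eigenvalues $\omega_\alpha^2$.

We now build a field with a unit jump and a small norm. In the core, let
$\delta T$ be smooth, lie between $0$ and $1$, equal $1$ near $r=R$, and vanish
for $r<R-d$. Let $w=-\int_r^R\delta T\,\sigma'\,dr$. Let both vanish outside. Add
smooth radial bumps of size $O(d)$, supported well inside the core, so that
$\int\delta n\,d{\bf r}=\int\delta s\,d{\bf r}=0$. Integration of
Eq.~(\ref{dispb}) shows that this field is $\Psi_z$ for some $z$ in the form
domain. It has $[\delta T]=1$ and $v(z)=O(d)$.

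The pair $\tilde z=m^{-1}(w'-\delta T\sigma',\ {\cal K}\delta T')$ is smooth and
vanishes near $\Sigma$ and outside, so it is also in the form domain. Write
$z=\sum c_\alpha z_\alpha$. Integration by parts gives
\begin{equation}
c_\alpha=v(z_\alpha,z)=k(z_\alpha,\tilde z)
=\omega_\alpha^{-2}v(z_\alpha,\tilde z).
\end{equation}
Hence $\tilde z=\sum\omega_\alpha^2c_\alpha z_\alpha$, and both series converge
in the form norm. By the estimates of the preceding subsection, the corresponding
series for $w$, $\xi_r$ and $\delta T$ converge in $H^1$ near $\Sigma$, on each
side. We may therefore take the jump term by term:
\begin{equation}
1=\sum_\alpha c_\alpha[\delta T_\alpha],\qquad\sum_\alpha|c_\alpha|^2=O(d).
\end{equation}
Letting $d\to0$ shows that $\sum_\alpha|[\delta T_\alpha]|^2=\infty$. This
completes the proof of the proposition.

\subsection{Nondegeneracy of the condensate breathing mode}

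Take the model (\ref{eos}) with an ideal thermal cloud. Let $P_n$ be the first
term of Eq.~(\ref{eos}) in the core, and the full pressure outside. In both
regions the normal component is a gas of adiabatic index $\frac53$, with
$P_n'=-n_nU'$. Its displacement $\bm\xi_n$ satisfies
\begin{equation}
\delta P_n=-\tfrac53P_n\bm\nabla\cdot\bm\xi_n+n_n\bm\xi_n\cdot\bm\nabla U,\qquad
m\omega^2n_n\bm\xi_n=\bm\nabla\delta P_n-\bm\nabla\cdot(n_n\bm\xi_n)\bm\nabla U .
\end{equation}
For a radial mode, $\xi_n$ and $\delta P$ are continuous at $\Sigma$. So is
$\delta P_n=\delta P-n_s\delta\mu$, because finite kinetic energy implies
$\delta\mu=O(|\ln|x||^{1/2})$ as $x\to0^-$. With $\xi_n=r\varphi$ we obtain, for
all $r$,
\begin{equation}
-(P_nr^4\varphi')'=\tfrac35m(\omega^2-4\omega_0^2)\,n_nr^4\varphi .
\label{SL}
\end{equation}
The lowest solution is constant and has $\omega^2=4\omega_0^2$. For the classical
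weights $n_{\rm cl}=e^{-x/T}/\Lambda^3$ and $P_{\rm cl}=Tn_{\rm cl}$, the
solutions are Laguerre polynomials, and the next has
$\omega^2=(4+\frac{10}3)\omega_0^2$.

If $U_c\le T$, then $P_n\ge P_{\rm cl}$ and $n_n\le3n_{\rm cl}$ everywhere.
Outside the core this follows from $z\le g_k(z)\le g_k(1)z$. Inside, with
$t=-x/T\in[0,1]$, the two ratios are
\begin{equation}
g_{5/2}(1)(1+t/\sigma_0)^{5/2}e^{-t}>1,\qquad
g_{3/2}(1)(1+t/\sigma_0)^{3/2}e^{-t}<2.7 .
\end{equation}
By the min-max principle, the second solution of Eq.~(\ref{SL}) has
$\omega^2\ge(4+\frac{10}9)\omega_0^2>5\omega_0^2$. A radial mode with
$\omega^2=5\omega_0^2$ therefore has ${\bf u}_n=0$ and is of the form
(\ref{cmode}). The radial Stringari equation has only one solution, up to a
factor, with finite energy at the origin. The breathing mode is thus
nondegenerate.

\begin{thebibliography}{99}
\bibitem{LK} T. Nikuni and A. Griffin, Phys. Rev. A {\bf 63}, 033608 (2001).
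\bibitem{NG} T. Nikuni and A. Griffin, Phys. Rev. A {\bf 69}, 023604 (2004);
arXiv:cond-mat/0309269.
\bibitem{KPS} G. M. Kavoulakis, C. J. Pethick, and H. Smith, Phys. Rev. A
{\bf 57}, 2938 (1998).
\bibitem{book} A. Griffin, T. Nikuni, and E. Zaremba, {\it Bose-Condensed Gases
at Finite Temperatures} (Cambridge University Press, Cambridge, 2009), Chap.~19.
\bibitem{Taylor} E. Taylor, H. Hu, X.-J. Liu, L. P. Pitaevskii, A. Griffin, and
S. Stringari, Phys. Rev. A {\bf 80}, 053601 (2009).
\bibitem{SC} T. Sch\"afer and C. Chafin, arXiv:0912.4236.
\bibitem{SH} V. B. Shenoy and T.-L. Ho, Phys. Rev. Lett. {\bf 80}, 3895 (1998).
\bibitem{TG} E. Taylor and A. Griffin, Phys. Rev. A {\bf 72}, 053630 (2005).
\bibitem{BPS} G. Bertaina, L. Pitaevskii, and S. Stringari, Phys. Rev. Lett.
{\bf 105}, 150402 (2010).
\bibitem{Kirchhoff} G. Kirchhoff, Ann. Phys. Chem. {\bf 134}, 177 (1868);
B. P. Konstantinov, Zh. Tekh. Fiz. {\bf 9}, 226 (1939). See also L. D. Landau and
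E. M. Lifshitz, {\it Fluid Mechanics}, 2nd ed. (Pergamon, Oxford, 1987), \S79.
\bibitem{DGLM} B. Desjardins, E. Grenier, P.-L. Lions, and N. Masmoudi, J. Math.
Pures Appl. {\bf 78}, 461 (1999).
\bibitem{LY} T. D. Lee and C. N. Yang, Phys. Rev. {\bf 112}, 1419 (1958).
\bibitem{Stringari} S. Stringari, Phys. Rev. Lett. {\bf 77}, 2360 (1996).
\bibitem{Kurtz} T. G. Kurtz, J. Funct. Anal. {\bf 12}, 55 (1973).
\bibitem{Coppel} W. A. Coppel, {\it Stability and Asymptotic Behavior of
Differential Equations} (Heath, Boston, 1965), Chap.~IV.
\end{thebibliography}

\end{document}
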